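\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title[Hydrogen uncertainty principle via Fock's sphere]{The low-dimensional constants in the second-order hydrogen uncertainty principle via Fock's sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hydrogen uncertainty principle, sharp constant, stereographic projection, Jacobi chain, continued fraction}

\begin{document}
\raggedbottom
\begin{abstract}
We give a short proof of the theorem of Huang and Ye which expresses the sharp constants $\HH_2$, $\HH_3$ of the second-order hydrogen uncertainty principle through continued fractions. Fock's stereographic projection turns the deficit of the inequality into a sum of squares on $\Sp^N$ with only one negative coefficient. This singles out the first angular mode, and the Gegenbauer recurrence then gives the Jacobi chain in both dimensions at once. The finite sections converge by an elementary contraction estimate. The values
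$$\HH_2\approx0.84478056,\quad \HH_3\approx1.82348779$$
are certified by ten steps of a scalar recursion.
\end{abstract}
\maketitle

\section{Introduction}
Consider, in dimension $N\ge2$, the best constant
\begin{equation}\label{eq:H}
\HH_N:=\inf_{u\in W^{2,2}(\R^N),\ u\ne0}
\frac{\|\Delta u\|_2\|\nabla u\|_2}{\displaystyle\int_{\R^N}\frac{|\nabla u|^2}{|x|}\,dx}.
\end{equation}
Cazacu, Flynn and Lam \cite{CFL} proved that $\HH_N=\frac{N+1}2$ when $N\ge5$, and Huang and Ye \cite{HY1} added the case $N=4$. For $N=2,3$ the constant is smaller, as Chen and Tang \cite{CT} discovered. Jleli and Samet \cite{JS} described it through the norm of a Hilbert--Schmidt operator, and Huang and Ye \cite{HY2} through a continued fraction. Both works first discard all angular modes but one, by means of Hardy-type estimates, and then expand a radial profile in Laguerre functions.

Our purpose is to prove the main theorem of \cite{HY2} without these two steps. To state it, let $(a)_k=a(a+1)\cdots(a+k-1)$ and
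\[
\lambda_m=2m+N-1,\quad \kappa=2^{N-1}N!,\quad \beta(\alpha)=\frac{\alpha-N+1}{2^{N-1}(N-1)}.
\]
Thus $\beta(\alpha)=\frac{\alpha-1}2$ if $N=2$, and $\beta(\alpha)=\frac{\alpha-2}8$ if $N=3$. For $j\ge0$ and $m=2j+2$, put
\begin{equation}\label{eq:pqr}
c_j=\lambda_m-\alpha,\quad q_j=\frac{(m-1)_{N+2}}{\kappa\lambda_m^2},\quad p_j=q_j-\frac{(m-1)_N}{\kappa\lambda_m},\quad r_j=q_j+\frac{(m+1)_N}{\kappa\lambda_m}.
\end{equation}
These are the coefficients of \cite{HY2}; explicitly, $(p_j,q_j,r_j)$ equals
\begin{align*}
&\frac{\big((m-1)m(m^2+m+1),\ (m-1)m(m+1)(m+2),\ (m+1)(m+2)(m^2+m+1)\big)}{4(2m+1)^2}&&\mbox{if }N=2,\\
&\frac{\big((m-1)m(m^2+3m+4),\ (m-1)m(m+2)(m+3),\ (m+2)(m+3)(m^2+m+2)\big)}{96(m+1)}&&\mbox{if }N=3.
\end{align*}
The continued fraction, denoted in \cite{HY2} by $R_0$ for $N=2$ and by $\overline R_0$ for $N=3$, is
\begin{equation}\label{eq:CF}
R(\alpha)=c_0p_0-\cfrac{c_0^2q_0^2}{c_0r_0+c_1p_1-\cfrac{c_1^2q_1^2}{c_1r_1+c_2p_2-\cdots}},\qquad \alpha<N+3.
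\end{equation}
With $f_j(z)=c_jp_j-\frac{c_j^2q_j^2}{c_jr_j+z}$, its \emph{free-tail} and \emph{Dirichlet} sections are respectively
\[
R_J^-(\alpha)=f_0\circ\cdots\circ f_{J-1}(0),\quad R_J^+(\alpha)=f_0\circ\cdots\circ f_{J-1}(c_Jp_J),\quad J\ge0.
\]
The $R_J^+$ are the ordinary convergents of \eqref{eq:CF}.

\begin{theorem}[Huang--Ye \cite{HY2}]\label{thm:main}
Let $N=2$ or $3$. The continued fraction \eqref{eq:CF} converges, the equation $R(\alpha)=\beta(\alpha)$ has exactly one solution $\alpha_N$ in $(-\infty,N+3)$, and
\[2\HH_N=\alpha_N.\]
Each equation $R_J^\pm(\alpha)=\beta(\alpha)$ also has exactly one solution $\alpha_J^\pm$ in this interval. As $J\to\infty$, $\alpha_J^-$ increases to $\alpha_N$ and $\alpha_J^+$ decreases to $\alpha_N$. Finally,
\begin{equation}\label{eq:digits}
0\le\HH_2-0.84478056\le2\cdot10^{-9},\quad 0\le\HH_3-1.82348779\le4\cdot10^{-9},
\end{equation}
so that $\alpha_2\in(1,\sqrt3)$ and $\alpha_3\in(2,4)$.
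\end{theorem}

The chain, its Riccati recursion and the two families of sections are due to \cite{HY2}. What changes here is the way to reach them. We apply to $\nabla u$ the projection of momentum space onto $\Sp^N$ which Fock \cite{Fock} introduced for the hydrogen atom (see \cite{BI} for general $N$). The gradient constraint then says only that a vector field on $\Sp^N$ is a scalar multiple of the first $N$ coordinates. Hence there are no coupled channels, no connection formula between Laguerre families and no form domains to identify, and the reduction to the first mode takes a few lines. We use no result of \cite{CFL,CT,HY1,HY2,JS}. The only facts taken for granted are the Fourier transform of $|x|^{-1}$ and textbook properties of spherical harmonics and Gegenbauer polynomials.

Section~2 transfers the problem to the sphere. Section~3 derives the Jacobi chain. Section~4 treats the continued fraction and its finite sections. The appendix checks the decimals \eqref{eq:digits}.

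\section{The reduction to the sphere}
We write the points of $\Sp^N$ as $\omega=(\omega',t)\in\R^N\times\R$. Let $\|\cdot\|$ be the norm of $L^2(\Sp^N)$, and let $P_m$ be the orthogonal projection onto the spherical harmonics of degree $m$; it acts componentwise on vector fields. We identify $\xi\in\R^N$ with a point of $\Sp^N$ by
\[
\omega'=\rho\,\xi,\quad t=\rho-1,\quad\mbox{where }\rho=\frac2{1+|\xi|^2}.
\]
Then $d\omega=\rho^Nd\xi$ and $|\omega-\tilde\omega|^2=\rho\tilde\rho\,|\xi-\tilde\xi|^2$. The Fourier transform is the unitary one. We recall Fock's result together with its proof.

\begin{lemma}\label{lem:fock}
Let $\psi\in W^{1,2}(\R^N)$ and write $\widehat\psi(\xi)=2^{-1/2}\rho^{\frac{N+1}2}\Psi(\omega)$. Then
\[
\|\nabla\psi\|_2^2+\|\psi\|_2^2=\|\Psi\|^2,\quad \int_{\R^N}\frac{|\psi|^2}{|x|}\,dx=\sum_{m\ge0}\frac{\|P_m\Psi\|^2}{\lambda_m}.
\]
\end{lemma}
\begin{proof}
The first identity is Plancherel's. By density, it suffices to prove the second for Schwartz functions. The Fourier transform of $|x|^{-1}$ (see \cite[Chapter~V, \S1]{Stein}) and the change of variables give
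\[
\int_{\R^N}\frac{|\psi|^2}{|x|}\,dx=\frac2{(N-1)|\Sp^N|}\iint\frac{\widehat\psi(\xi)\overline{\widehat\psi(\tilde\xi)}}{|\xi-\tilde\xi|^{N-1}}\,d\xi\,d\tilde\xi
=\frac1{(N-1)|\Sp^N|}\iint\frac{\Psi(\omega)\overline{\Psi(\tilde\omega)}}{|\omega-\tilde\omega|^{N-1}}\,d\omega\,d\tilde\omega.
\]
The last kernel is the fundamental solution of $-\Delta$ in $\R^{N+1}$. Let $Y$ be a spherical harmonic of degree $m$. The function equal to $r^mY$ for $r\le1$ and to $r^{1-N-m}Y$ for $r\ge1$ is continuous, harmonic off $\Sp^N$ and zero at infinity, and its radial derivative drops by $\lambda_mY$ across $\Sp^N$. It is therefore the Newtonian potential of $\lambda_mY\,d\omega$. So the kernel acts on $Y$ as multiplication by $1/\lambda_m$.
\end{proof}

For a scalar function $g$ on $\Sp^N$, define
\begin{equation}\label{eq:G}
G_\alpha(g):=\sum_{m\ge0}\Big(1-\frac\alpha{\lambda_m}\Big)\|P_m(\omega'g)\|^2.
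\end{equation}

\begin{proposition}\label{prop:sphere}
One has $\alpha\le2\HH_N$ if and only if $G_\alpha(g)\ge0$ for every real polynomial $g$.
\end{proposition}
\begin{proof}
We linearize as in \cite{HY1}. Replacing $u$ by $u(\tau\,\cdot)$ and optimizing in $\tau>0$, we see that $\alpha\le2\HH_N$ if and only if
\begin{equation}\label{eq:lin}
\|\Delta u\|_2^2+\|\nabla u\|_2^2-\alpha\int_{\R^N}\frac{|\nabla u|^2}{|x|}\,dx\ge0\quad\mbox{for all }u\in W^{2,2}(\R^N).
\end{equation}
Both \eqref{eq:G} and \eqref{eq:lin} split into the contributions of the real and imaginary parts, so we may allow complex functions. Write $\widehat u=2^{-1/2}\rho^{\frac{N+3}2}g$. Then $\widehat{\nabla u}=i\,2^{-1/2}\rho^{\frac{N+1}2}\omega'g$. By Lemma~\ref{lem:fock}, applied to each $\partial_iu$, the left side of \eqref{eq:lin} equals $G_\alpha(g)$.

Every polynomial $g$ is bounded, hence comes from some $u\in W^{2,2}(\R^N)$. Conversely, every such $u$ gives $g\in L^2(\Sp^N,|\omega'|^2d\omega)$. On this space $G_\alpha$ is continuous, and polynomials are dense by the Weierstrass theorem.
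\end{proof}

Observe that for $\alpha\le\lambda_1=N+1$, only the term $m=0$ of \eqref{eq:G} can be negative.

\section{The Jacobi chain}
\subsection{The first mode}
We first express each term of $G_\alpha$ through multiplication by the single coordinate $t$.

\begin{lemma}\label{lem:edge}
For every real polynomial $g$ and every $m\ge0$,
\begin{equation}\label{eq:edge}
\|P_m(\omega'g)\|^2=\frac{m+N-2}{\lambda_{m-1}}\|P_{m-1}g\|^2+\frac{m+1}{\lambda_{m+1}}\|P_{m+1}g\|^2-\|P_m(tg)\|^2,
\end{equation}
where the first term on the right is omitted if $m=0$.
\end{lemma}
\begin{proof}
Let $Y$ be a homogeneous harmonic polynomial of degree $n$ on $\R^{N+1}$. The field $\omega Y-|\omega|^2\nabla Y/\lambda_n$ is harmonic. So on $\Sp^N$, the field $\omega Y$ has components of degrees $n\pm1$ only, and that of degree $n-1$ is $\nabla Y/\lambda_n$. By Euler's identity and $|\omega|=1$,
\[
\omega\cdot P_{n-1}(\omega Y)=\frac n{\lambda_n}Y,\quad \omega\cdot P_{n+1}(\omega Y)=\frac{n+N-1}{\lambda_n}Y.
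\]
Thus $\|P_m(\omega g)\|^2=\int_{\Sp^N}g\,\omega\cdot P_m(\omega g)\,d\omega$ is the sum of the first two terms on the right of \eqref{eq:edge}. It remains to subtract the last component.
\end{proof}

For $n\ge1$, let $Y_n=\gamma\,\omega_1C_{n-1}^{(\frac{N+1}2)}(t)$, where $C_k^{(\mu)}$ is the Gegenbauer polynomial, and let $Y_0=0$. Then $Y_n$ is a spherical harmonic of degree $n$ on $\Sp^N$. For a suitable $\gamma>0$ independent of $n$, the Gegenbauer recurrence and norm formula \cite[\S4.7]{Szego} read
\begin{equation}\label{eq:geg}
\lambda_n\,tY_n=nY_{n+1}+(n+N-1)Y_{n-1},\quad \|Y_n\|^2=\frac{(n)_N}{\kappa\lambda_n},\quad n\ge1.
\end{equation}
Let $\V$ be the real linear span of the $Y_n$.

\begin{lemma}\label{lem:mode}
Let $\alpha\le N+1$. If $G_\alpha\ge0$ on $\V$, then $G_\alpha(g)\ge0$ for every real polynomial $g$.
\end{lemma}
\begin{proof}
Since $G_\alpha$ is invariant under rotations of $\omega'$, we may assume that $\int\omega_ig\,d\omega=0$ for $2\le i\le N$. Write $g=g_1+g_2$ with $g_1\in\V$ and $g_2\perp\V$. The projections $P_m$ and the multiplication by $t$ are symmetric and preserve $\V$, hence also its orthogonal complement. So \eqref{eq:edge} gives $G_\alpha(g)=G_\alpha(g_1)+G_\alpha(g_2)$.

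Now $g_2\perp\omega_1$ because $\omega_1\in\V$, and $g_2\perp\omega_i$ for $2\le i\le N$ because this holds for $g$ and $g_1$. Thus $P_0(\omega'g_2)=0$, and all terms of $G_\alpha(g_2)$ are nonnegative.
\end{proof}

\subsection{The edge forms}
Set $\E_j(x,y)=p_jx^2-2q_jxy+r_jy^2$.

\begin{theorem}\label{thm:chain}
Let $\alpha\le N+1$. Then $\alpha\le2\HH_N$ if and only if
\begin{equation}\label{eq:chain}
\sum_{j\ge0}c_j\E_j(x_j,x_{j+1})\ge\beta(\alpha)x_0^2
\end{equation}
for every finitely supported real sequence $(x_j)_{j\ge0}$.
\end{theorem}
\begin{proof}
Let $g=\sum_{n\ge1}\lambda_ns_nY_n\in\V$ and $x_j=s_{2j+1}$. By \eqref{eq:edge}, $\|P_0(\omega'g)\|^2=2^{1-N}x_0^2$. Let $m=2j+2$ and $(x,y)=(x_j,x_{j+1})$. By \eqref{eq:geg}, $P_m(tg)=[(m-1)x+(m+N)y]Y_m$, so \eqref{eq:edge} becomes
\begin{align*}
\kappa\|P_m(\omega'g)\|^2&=(m+N-2)(m-1)_N\,x^2+(m+1)(m+1)_N\,y^2-\frac{(m)_N}{\lambda_m}\big[(m-1)x+(m+N)y\big]^2\\
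&=\frac{(m-1)_{N+2}}{\lambda_m}(x-y)^2-(m-1)_N\,x^2+(m+1)_N\,y^2\\
&=\kappa\lambda_m\E_j(x,y).
\end{align*}
For the second line, note that $\lambda_m=(m-1)+(m+N)$, whence
\[
\big[(m-1)x+(m+N)y\big]^2=\lambda_m\big[(m-1)x^2+(m+N)y^2\big]-(m-1)(m+N)(x-y)^2.
\]
The terms of $G_\alpha(g)$ with even $m$ therefore add up to $\sum_jc_j\E_j(x_j,x_{j+1})-\beta(\alpha)x_0^2$. The terms with odd $m$ are nonnegative, and they vanish when $s_n=0$ for all even $n$. We conclude by Proposition~\ref{prop:sphere} and Lemma~\ref{lem:mode}.
\end{proof}

\section{The continued fraction and its finite sections}
Let $\alpha<N+3$, so that every $c_j$ is positive. For $m=2j+2$, we abbreviate
\[\lambda=\lambda_m,\quad U=(m+N-1)(m+N),\quad V=m(m-1).\]
Then $U-V=N\lambda$, $p_j=q_j(1-\lambda/U)>0$ and $r_j=q_j(1+\lambda/V)$. It follows that
\begin{equation}\label{eq:k}
k_j^2:=1-\frac{q_j^2}{p_jr_j}=\frac{(N-1)\lambda^2}{(U-\lambda)(V+\lambda)}\in(0,1),\quad\mbox{and}\quad \lim_{j\to\infty}jk_j=\sqrt{N-1},
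\end{equation}
where we take $k_j>0$. In particular $\E_j$ is positive definite. Since $f_j(z)=\min_y\{c_j\E_j(1,y)+zy^2\}$ for $z\ge0$, we have
\begin{equation}\label{eq:min}
R_J^-=\min_{x_0=1}\sum_{j<J}c_j\E_j(x_j,x_{j+1}),\quad R_J^+=\min_{x_0=1,\ x_{J+1}=0}\ \sum_{j\le J}c_j\E_j(x_j,x_{j+1}).
\end{equation}

\begin{proposition}\label{prop:conv}
One has $R_J^-<R_{J+1}^-<R_{J+1}^+<R_J^+$ for all $J$, and the two sequences have the same limit $R$.
\end{proposition}
\begin{proof}
With $\zeta=z/(c_jr_j)$, we can write
\[f_j(z)=c_jp_j\,\frac{\zeta+k_j^2}{\zeta+1}.\]
So $f_j$ increases on $[0,\infty]$ from $k_j^2c_jp_j>0$ to $c_jp_j$, which gives the inequalities. Moreover,
\[
0<\frac{d\log f_j}{d\log z}=\frac{(1-k_j^2)\,\zeta}{(\zeta+k_j^2)(\zeta+1)}\le\frac{1-k_j}{1+k_j}\le e^{-2k_j}.
\]
This is the simplest case of Birkhoff's contraction estimate \cite{Birkhoff}. As $R_{J+1}^-$ and $R_J^+$ are the images of $k_J^2c_Jp_J$ and $c_Jp_J$ under $f_0\circ\cdots\circ f_{J-1}$, we obtain
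\[
0<\log\frac{R_J^+}{R_{J+1}^-}\le\log\big(k_J^{-2}\big)\exp\Big(-2\sum_{j<J}k_j\Big).
\]
By \eqref{eq:k}, the right side is $J^{-2\sqrt{N-1}+o(1)}$ and tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:min} and Proposition~\ref{prop:conv}, $R(\alpha)$ is the infimum of the left side of \eqref{eq:chain} over finitely supported sequences with $x_0=1$.

Let $S$ be any of the functions $R$, $R_J^\pm$. It is an infimum of nonincreasing affine functions of $\alpha$, and $0\le S\le c_0p_0$. So $S$ is nonincreasing and concave, hence continuous, on $(-\infty,N+3)$. The strictly decreasing function $S-\beta$ is nonnegative at $N-1$. At $N+1$ it is at most $2p_0-\beta(N+1)$, which equals $\frac7{25}-1<0$ if $N=2$, and $\frac7{36}-\frac14<0$ if $N=3$. Thus it has exactly one zero $\alpha_S$, with $\alpha_S<N+1$. Since $S$ is nonincreasing and $\beta$ has constant slope $\beta'>0$,
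\begin{equation}\label{eq:slope}
\alpha_S-\alpha\ \mbox{ lies between }\ 0\ \mbox{ and }\ \frac{S(\alpha)-\beta(\alpha)}{\beta'}\quad\mbox{for every }\alpha<N+3.
\end{equation}
The monotonicity of $\alpha_J^\pm$ follows from that of $R_J^\pm$. Their convergence follows from \eqref{eq:slope} with $S=R_J^\pm$ and $\alpha=\alpha_N$.

For $\alpha\le N+1$, Theorem~\ref{thm:chain} now gives
\[\alpha\le2\HH_N\iff R(\alpha)\ge\beta(\alpha)\iff\alpha\le\alpha_N.\]
As $\alpha_N<N+1$, this proves $2\HH_N=\alpha_N$. The bounds \eqref{eq:digits} are verified in the appendix.
\end{proof}

\appendix
\section{Numerical enclosure}
Instead of computing long sections, we enclose the tail of \eqref{eq:CF} between two rational functions. This is a two-sided form of the classical method of modified approximants, see for instance \cite{Jacobsen}. Fix
\[\alpha=1.68956112\ \mbox{ if }N=2,\qquad \alpha=3.64697558\ \mbox{ if }N=3.\]
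Let $w_j=(N-1)(2j+1)_N/\kappa$. In the notation of Section~4, with $c=c_j$, we have $f_j(w_{j+1}\sigma)=w_jF_j(\sigma)$, where
\[
F_j(\sigma)=c\,\frac{(U-\lambda)\sigma+c}{c(V+\lambda)+(N-1)\lambda^2\sigma}.
\]
Put $\sigma_0=R(\alpha)/w_0$. For any positive sequence $(b_J)$, the number $w_0\,F_0\circ\cdots\circ F_{J-1}(b_J)$ lies between $R_J^-$ and $R_{J-1}^+$, so it tends to $w_0\sigma_0$. The $F_j$ are increasing. Therefore
\begin{equation}\label{eq:compare}
F_j(b_{j+1})\ge b_j\ \mbox{ for all }j\ge10\quad\Longrightarrow\quad\sigma_0\ge F_0\circ\cdots\circ F_9(b_{10}),
\end{equation}
and the same holds with both inequalities reversed. The difference $F_j(b_{j+1})-b_j$ has the sign of
\[
D=cU(b_{j+1}-b_j)-(\lambda b_{j+1}-c)\big((N-1)\lambda b_j+c\big),
\]
in which $c=\lambda-\alpha$ and $4U=(\lambda+N)^2-1$. We choose
\[
b_j=1-\frac{aL}{H(L)},\quad L=4j+N+1,\quad H(L)=L^2-\eps L+d,\quad a=\frac{N\alpha}{N+1},
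\]
with $\eps=\alpha/24$ if $N=2$, and $\eps=\alpha/30$ if $N=3$. Then $b_j$ and $b_{j+1}$ correspond to $L=\lambda\mp2$. The values of $a$ and $\eps$ cancel the two leading coefficients of the polynomial $\Pi(\lambda)=H(\lambda-2)H(\lambda+2)D/a$. What remains is, for $N=2$ and $N=3$ respectively,
\begin{align*}
\Pi&=5(3-15\eps^2-d)\lambda^3+\eps(102d-216+36\eps^2)\lambda^2\\
&\quad-\big(60-300\eps^2+(27+72\eps^2)d+3d^2\big)\lambda+\eps(864-144\eps^2+360d+36d^2),\\[1mm]
\Pi&=6(4-19\eps^2-d)\lambda^3+\eps(148d-400+40\eps^2)\lambda^2\\
&\quad-\big(96-456\eps^2+(40+80\eps^2)d+4d^2\big)\lambda+\eps(1600-160\eps^2+560d+40d^2).
\end{align*}
For $j\ge10$ we have $b_j>0$ and $\lambda\ge45$. Inserting the value of $\eps$, we find in this range
\[
\begin{array}{lll}
N=2:&\Pi>5\lambda^2-164\lambda>0\ \mbox{ if }d=2.92,&\Pi<-\lambda(0.07\lambda^2-6\lambda+160)<0\ \mbox{ if }d=2.94;\\[1mm]
N=3:&\Pi>18\lambda^2-298\lambda>0\ \mbox{ if }d=3.71,&\Pi<-\lambda(0.36\lambda^2-20\lambda+290)<0\ \mbox{ if }d=3.78.
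\end{array}
\]
So \eqref{eq:compare} applies for the smaller value of $d$, and its reverse for the larger one. In the table, row $10$ contains the two values of $b_{10}$, and row $j$ is obtained by applying $F_j$ to row $j+1$. Lower bounds are rounded down and upper bounds are rounded up at every step.
\[
\begin{array}{c|cc|cc}
j&N=2,\mbox{ lower}&N=2,\mbox{ upper}&N=3,\mbox{ lower}&N=3,\mbox{ upper}\\ \hline
10&0.973803736&0.973804020&0.937782974&0.937785226\\
9&0.971122037&0.971122271&0.931571009&0.931572687\\
8&0.967830103&0.967830292&0.923984733&0.923985943\\
7&0.963693614&0.963693763&0.914513374&0.914514213\\
6&0.958341214&0.958341328&0.902358637&0.902359189\\
5&0.951147798&0.951147881&0.886200807&0.886201146\\
4&0.940975095&0.940975152&0.863694697&0.863694887\\
3&0.925516786&0.925516822&0.830250988&0.830251081\\
2&0.899323208&0.899323228&0.775591606&0.775591642\\
1&0.846007207&0.846007216&0.671571261&0.671571271\\
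0&0.689561122&0.689561124&0.411743896&0.411743897
\end{array}
\]
The last row encloses $\sigma_0$. Hence
\[
\frac{R(\alpha)-\beta(\alpha)}{\beta'}=(N-1)^2\sigma_0+N-1-\alpha
\]
lies in $[2\cdot10^{-9},4\cdot10^{-9}]$ if $N=2$, and in $[4\cdot10^{-9},8\cdot10^{-9}]$ if $N=3$. Together with \eqref{eq:slope} and $2\HH_N=\alpha_N$, this proves \eqref{eq:digits}.

\end{document}
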